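\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[square,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathsf{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ein}{\mathit{Ein}}
\newcommand{\Lie}{\pounds}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Junction conditions for general relativistic continua\\
\medskip
\Large A short proof of the variational principle by spacetime covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Gay-Balmaz concerns the action of a self-gravitating continuum with Gibbons-Hawking-York (GHY) terms on both sides of its free boundary. It identifies the critical points with the solutions of the Einstein equations that satisfy the Israel-Darmois junction conditions. We give a short and self-contained proof of this theorem, for the same Lagrangians and the same variations. Spacetime covariance is applied to the action before it is differentiated, and turns every joint variation of the world-tube and the metrics into a variation of the metrics alone. The variation of the GHY term with respect to the hypersurface, the Euler-Lagrange equations of the continuum, and the Gauss-Codazzi equations are then no longer needed. What remains is to vary a divergence, and to check by linear algebra in a plane that the contributions of the edges of the world-tube cancel.
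\end{abstract}

\tableofcontents

\section{Introduction}

A model of a relativistic star consists of an interior spacetime filled with matter, an exterior vacuum spacetime, and a rule for joining them along the moving surface of the star. In the absence of a surface layer, the rule is that of \cite{Da1927} and \cite{Is1966}: both sides induce the same metric and the same extrinsic curvature on the surface.

The main theorem of \cite[\S5.2]{GB2024} derives the interior equations, the exterior equations, and the matching of the extrinsic curvatures from a single variational principle. It applies to any covariant continuum, fluid or elastic. The unknowns are the world-tube of the continuum and the two metrics, and the action contains the boundary term of \cite{Yo1972} and \cite{GiHa1977} on each side of the surface.

Most of the work in the original proof goes into moving the world-tube. The first variation of the integrated mean curvature with respect to the hypersurface is established through three lemmas, which describe the variations of the normal, of the induced metric, and of the second fundamental form. The matter term is varied by means of a reduction theorem, and the Einstein-Hilbert terms are differentiated on moving domains. The boundary conditions found in this way are finally shown, with the Gauss-Codazzi equations, to follow from those already given by the variation of the metric.

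\paragraph{Goal of the paper.} Our purpose is to prove the theorem without any of these steps. A deformation of the world-tube extends to a family of diffeomorphisms $\psi_t$ of spacetime, and covariance gives
\[
\mathcal{S}(\psi_t\circ\Phi,\g_t^\pm)=\mathcal{S}(\Phi,\psi_t^*\g_t^\pm)
\]
for the action $\mathcal{S}$, the world-tube $\Phi$, and the metrics $\g^\pm$. On the right, the domain and the matter fields do not depend on $t$. A single first variation formula, \eqref{master} below, then yields both implications of the theorem.

One point requires care. The pulled-back variation of the metric does not vanish on the edges where the lateral boundary of the world-tube meets its two ends, so each side contributes an edge integral. Lemma \ref{lem_edge} shows that the two contributions cancel.

We use no lemma from \cite{GB2024}, and we prove the formula for the metric variation of the GHY term, which is quoted there. The only results we take from the literature are the divergence theorem, the contracted Bianchi identity, and the textbook formulas \eqref{textbook} for the variations of the volume form and the scalar curvature.

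\paragraph{Variational principles with interfaces.} Action principles for self-gravitating fluids go back to \cite{Ta1954}. The framework of \cite{GB2024} is extended to electromagnetic media in \cite{GB2025}. Displacements of a hypersurface in the gravitational action are computed directly by \cite{Mu2002} for thin shells, and by \cite{FeMa2018} for the boundary of a region, with variations that avoid its edges.

The idea that the displacement of an interface is a change of gauge is not ours. The closest precedent is \cite{HaKi1998}, where the surface of a barotropic star is fixed from the outset for this reason, while the fluid fields are still varied. The same idea underlies the calculus of embedding fields, see \cite{Sp2019}. Here we freeze the whole world-tube, and we verify that nothing is lost for the variations allowed in \cite{GB2024}, including those that reach the edges.

Lemma \ref{lem_cov} contains the classical Belinfante-Rosenfeld identity, which is also used in \cite{HaKi1998} and \cite{GB2024}. The formula in Lemma \ref{lem_fixed} is known as well, see \cite{Ha1993}, \cite{LeMyPoSo2016}, and \cite{JuSaSoSu2017}. We obtain it by varying the mean curvature as the divergence of the normal, a device used by \cite{Pa2014}. Our contribution is the reduction of the whole theorem to this formula, together with the cancellation in Lemma \ref{lem_edge}.

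\section{Covariance properties and the action functional}

This section fixes the setting, which is that of \cite{GB2024}, and records the consequences of covariance that we need.

\subsection{Geometric setting and Lagrangian densities}

\paragraph{World-tube and metrics.} Let $\M$ be an oriented manifold without boundary, of dimension $m+1\geq 3$. Let $\B$ be a compact orientable $m$-manifold with smooth boundary, and put $\D=[a,b]\times\B$. A \textit{world-tube} is an embedding $\Phi:\D\to\M$ whose curves $\lambda\mapsto\Phi(\lambda,\mathsf{X})$ are timelike. It divides $\M$ into
\[
\N^-=\Phi(\D)\qquad\text{and}\qquad \N^+=\M\setminus\operatorname{int}\N^-.
\]
Their common boundary $\partial\N$ has two faces $\Sigma$ and $C$, which meet along the edge $E$:
\[
\Sigma=\Phi([a,b]\times\partial\B),\qquad C=\Phi(\{a,b\}\times\B),\qquad E=\partial\Sigma=\partial C.
\]
The face $\Sigma$ is denoted $\partial_{\rm cont}\N$ in \cite{GB2024}.

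The regions $\N^\pm$ carry Lorentzian metrics $\g^\pm$, smooth up to the boundary. With $i$ the inclusion of either face, they satisfy the preliminary junction condition
\begin{equation}\label{match}
i^*\g^-=i^*\g^+=:h.
\end{equation}
The face $\Sigma$ is timelike and the face $C$ is spacelike. No continuity is assumed for the components of the metric transverse to $\partial\N$.

\paragraph{Lagrangian densities.} We fix on $\D$ a vector field $W$ and a tensor field $Q$ with $\Lie_WQ=0$, and we set $w=\Phi_*W$ and $\kappa=\Phi_*Q$. The symbol $Q$ may also stand for a finite list of tensor fields. The material Lagrangian density $\mathscr{L}(j^1\Phi,W,Q,\g\circ\Phi)$ is an $(m+1)$-form on $\D$ which depends smoothly on the point values of its arguments. It is \textit{spacetime covariant} if
\begin{equation}\label{st_cov}
\mathscr{L}\big(j^1(\psi\circ\Phi),W,Q,\psi_*\g\circ\psi\circ\Phi\big)=\mathscr{L}(j^1\Phi,W,Q,\g\circ\Phi)
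\end{equation}
for all $\psi\in\operatorname{Diff}(\M)$. It is \textit{materially covariant} if replacing $(\Phi,W,Q)$ by $(\Phi\circ\varphi,\varphi^*W,\varphi^*Q)$ pulls it back by $\varphi$, for all $\varphi\in\operatorname{Diff}(\D)$. In the latter case the push-forward $\Phi_*\mathscr{L}$ depends only on the point values of $w$, $\kappa$, and $\g$. This defines the \textit{spacetime Lagrangian density} $\ell$:
\begin{equation}\label{def_ell}
\mathscr{L}(j^1\Phi,W,Q,\g\circ\Phi)=\Phi^*\big[\ell(w,\kappa,\g)\big].
\end{equation}

Suppressing the indices of $\kappa$, we define the tensor $\widehat\kappa$ by the coordinate expression $\Lie_\xi\kappa=\xi^\mu\partial_\mu\kappa+\widehat\kappa^{\,\nu}_\mu\,\partial_\nu\xi^\mu$. In $\frac{\partial\ell}{\partial\kappa}:\widehat\kappa$ the suppressed indices are contracted. Elsewhere a colon denotes full contraction.

\begin{lemma}\label{lem_cov}
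If $\mathscr{L}$ has both covariance properties, then
\begin{equation}\label{cov_ell}
\psi^*\big[\ell(\psi_*w,\psi_*\kappa,\psi_*\g)\big]=\ell(w,\kappa,\g)
\end{equation}
for all $\psi\in\operatorname{Diff}(\M)$. Moreover, with $\delta$ the Kronecker tensor,
\begin{equation}\label{BR}
2\,\g\cdot\frac{\partial\ell}{\partial\g}=\ell\,\delta+w\otimes\frac{\partial\ell}{\partial w}-\frac{\partial\ell}{\partial\kappa}:\widehat\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{def_ell} on both sides of \eqref{st_cov} gives \eqref{cov_ell}. Now differentiate \eqref{cov_ell} at a point $x$ along the flow of a compactly supported vector field $\xi$ with $\xi(x)=0$. Writing $A^\mu_\nu=\partial_\nu\xi^\mu(x)$, we get
\[
\Big(-w^\nu\frac{\partial\ell}{\partial w^\mu}+\frac{\partial\ell}{\partial\kappa}:\widehat\kappa^{\,\nu}_\mu+2\,\g_{\mu\alpha}\frac{\partial\ell}{\partial\g_{\alpha\nu}}\Big)A^\mu_\nu=\ell\,A^\mu_\mu.
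\]
The matrix $A$ is arbitrary, so \eqref{BR} follows.
\end{proof}

\subsection{Action functional and admissible variations}\label{sec_action}

\paragraph{Gibbons-Hawking-York terms.} Let $(\N,\g)$ be one of $(\N^\pm,\g^\pm)$. On each face, $n$ is the unit normal pointing out of $\N$, and $\epsilon=\g(n,n)$ equals $1$ on $\Sigma$ and $-1$ on $C$. The extrinsic curvature is $K(y,z)=\g(y,\nabla_zn)$ for $y,z$ tangent to the face, and $k=h:K$ is its trace. We write $\mu(\cdot)$ for metric volume elements, $R$ for the scalar curvature, and $\Ein$ for the Einstein tensor. The total action is
\begin{equation}\label{action}
\mathcal{S}(\Phi,\g^\pm)=\int_{\N^-}\ell(w,\kappa,\g^-)+\frac{1}{2\chi}\Big(\G(\N^-,\g^-)+\G(\N^+,\g^+)\Big),
\end{equation}
where $\chi=8\pi Gc^{-4}$ and
\[
\G(\N,\g)=\int_\N R\,\mu(\g)+2\int_{\partial\N}\epsilon\,k\,\mu(h).
\]
The outward normals of $\N^-$ and $\N^+$ point to opposite sides of $\partial\N$. The jump of the extrinsic curvature, measured with the normals that point out of $\N^-$, is therefore
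\[
[K]=-K^+-K^-,\qquad [k]=h:[K].
\]

\paragraph{Variations.} A \textit{variation} is a smooth family $(\Phi_t,\g_t^\pm)$ through $(\Phi,\g^\pm)$ that satisfies \eqref{match} for every $t$, and such that
\begin{equation}\label{ends}
\Phi_t=\Phi\ \text{ on }\{a,b\}\times\B,\qquad \delta\g^\pm=0\ \text{ on }C.
\end{equation}
Here $\delta$ is the derivative at $t=0$, taken at a fixed point. The vector field $\zeta=\delta\Phi\circ\Phi^{-1}$ on $\N^-$ is arbitrary, except that it vanishes on $C$. It displaces $\partial\N$, and it induces the constrained variations $\delta w=-\Lie_\zeta w$ and $\delta\kappa=-\Lie_\zeta\kappa$.

If $\M$ is not compact, we adopt the usual convention. The metric $\g_t^+$ is independent of $t$ outside a compact set, and the integral over $\N^+$ is restricted to a larger compact region, whose choice does not affect $\delta\mathcal{S}$.

\section{Einstein equations and junction conditions}

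We first vary $\G$ on a fixed domain and examine the resulting edge terms. The theorem is then deduced from covariance.

\subsection{First variation on a fixed domain}

For a variation $\gamma=\delta\g$ of the metric one has
\begin{equation}\label{textbook}
\delta\mu(\g)=\tfrac12(\tr\gamma)\,\mu(\g),\qquad
\delta\big(R\,\mu(\g)\big)=\big(-\Ein:\gamma+\dv V\big)\mu(\g),
\end{equation}
where $V^\alpha=\nabla_\beta\gamma^{\alpha\beta}-\nabla^\alpha\tr\gamma$, see \cite[Appendix E.1]{Wa1984}.

Along $E$, let $\tau$ be the unit vector tangent to $\Sigma$, normal to $E$, and pointing out of $\Sigma$. Let $s$ be the corresponding vector for $C$. Since $E$ is spacelike, $h(\tau,\tau)=-1$ and $h(s,s)=1$. These vectors and the metric $\vartheta$ induced on $E$ depend only on $h$, so they are the same for $\g^-$ and $\g^+$.

\begin{lemma}\label{lem_fixed}
Let $\N$ be one of $\N^\pm$, held fixed, and let $\gamma=\delta\g$ have compact support. Then
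\[
\delta\G=-\int_\N\Ein:\gamma\,\mu(\g)+\int_{\partial\N}\epsilon\,(kh-K):i^*\gamma\,\mu(h)+\int_EJ\,\mu(\vartheta),
\]
where $J=\gamma(n_\Sigma,\tau)+\gamma(n_C,s)$, and $n_\Sigma$, $n_C$ are the outward unit normals of the two faces.
\end{lemma}

\begin{proof}
Write a face $F$ locally as a level set of a function $r$ with $dr\neq0$. For each metric, extend $n$ as the unit normal to the nearby level sets, so that $k=\dv n$ on $F$. Put
\[
Y=\gamma(n,\cdot)^\sharp,\qquad X=Y-\epsilon\,\gamma(n,n)\,n,
\]
and note that $X$ is orthogonal to $n$. The one-form $\g(n,\cdot)$ remains proportional to $dr$ during the variation, so $\delta n+Y$ is a multiple of $n$. The normalization of $n$ gives $2\g(\delta n,n)=-\gamma(n,n)$, which determines the multiple. We obtain
\[
2\,\delta n=-X-Y.
\]
By the first formula in \eqref{textbook}, $\delta(\dv n)=\dv\delta n+\frac12n(\tr\gamma)$. Hence
\[
2\,\delta k=-\dv X-\dv Y+n(\tr\gamma)=-\dv X-\gamma^{\alpha\beta}\nabla_\alpha n_\beta-\g(V,n).
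\]
Split the first two terms on the right into their traces along $F$ and along $n$. Since $\nabla_nn$ is orthogonal to $n$,
\[
\dv X=\dv^FX+\epsilon\,\g(\nabla_nX,n),\qquad
\gamma^{\alpha\beta}\nabla_\alpha n_\beta=K:i^*\gamma+\epsilon\,\g(X,\nabla_nn).
\]
The two normal parts add up to $\epsilon\,n\big(\g(X,n)\big)=0$. Using $2\,\delta\mu(h)=(h:i^*\gamma)\,\mu(h)$, we arrive at
\begin{equation}\label{pointwise}
\g(V,n)\,\mu(h)+2\,\delta\big(k\,\mu(h)\big)=\big((kh-K):i^*\gamma-\dv^FX\big)\mu(h).
\end{equation}

By \eqref{textbook} and the divergence theorem on $\N$, the boundary part of $\delta\G$ is the integral of $\epsilon$ times the left side of \eqref{pointwise}. Let $\nu$ be $\tau$ on $\Sigma$ and $s$ on $C$. In both cases $h(\nu,\nu)=-\epsilon$, so the divergence theorem on $F$ gives
\[
-\epsilon\int_F\dv^FX\,\mu(h)=\int_Eh(X,\nu)\,\mu(\vartheta)=\int_E\gamma(n,\nu)\,\mu(\vartheta).
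\]
Summing over the two faces completes the proof.
\end{proof}

\begin{lemma}\label{lem_edge}
Let $\zeta$ be a vector field on $\M$ that vanishes on $C$. Suppose that, at the points of $E$, we have $\gamma^\pm=\Lie_\zeta\g^\pm$ and $\gamma^+(\tau,\tau)=\gamma^-(\tau,\tau)$. Then the edge terms $J^\pm$ of Lemma \ref{lem_fixed} satisfy $J^++J^-=0$.
\end{lemma}

\begin{proof}
Fix $x\in E$ and put $\beta_\pm=\g^\pm(\tau,s)$. For both metrics, the plane spanned by $\tau$ and $s$ is the orthogonal complement of $T_xE$. The outward unit normals of $\N^\pm$ are thus
\[
n_\Sigma^\pm=\mp\frac{s+\beta_\pm\tau}{\sqrt{1+\beta_\pm^2}},\qquad
n_C^\pm=\mp\frac{\tau-\beta_\pm s}{\sqrt{1+\beta_\pm^2}}.
\]
Since $\zeta(x)=0$, the derivative $A$ of $\zeta$ at $x$ does not depend on a connection, and
\[
\gamma^\pm(y,z)=\g^\pm(Ay,z)+\g^\pm(y,Az).
\]
Since $\zeta$ vanishes on $C$, we have $As=0$. Write $A\tau=v^\tau\tau+v^ss$ modulo $T_xE$. Then
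\[
\gamma^\pm(s,s)=0,\qquad \gamma^\pm(\tau,s)=v^s+\beta_\pm v^\tau,\qquad \gamma^\pm(\tau,\tau)=2(\beta_\pm v^s-v^\tau),
\]
and therefore
\[
J^\pm=\mp\frac{2\gamma^\pm(\tau,s)+\beta_\pm\gamma^\pm(\tau,\tau)}{\sqrt{1+\beta_\pm^2}}=\mp2v^s\sqrt{1+\beta_\pm^2}.
\]
The hypothesis on $\gamma^\pm(\tau,\tau)$ reads $v^s\beta_+=v^s\beta_-$. Either $v^s=0$ or $\beta_+=\beta_-$, and in both cases $J^++J^-=0$.
\end{proof}

\subsection{Variational formulation of the coupled system}

\begin{theorem}[\cite{GB2024}]\label{main}
Let $\mathscr{L}$ be spacetime and materially covariant, with spacetime Lagrangian density $\ell$. Let $\Phi$ be a world-tube, with $w=\Phi_*W$ and $\kappa=\Phi_*Q$, and let $\g^\pm$ be Lorentzian metrics on $\N^\pm$ satisfying \eqref{match}, with $\Sigma$ timelike and $C$ spacelike. The following statements are equivalent:
\begin{itemize}
\item[\bf (i)] The fields $w$, $\kappa$, $\g^\pm$ are critical for the action \eqref{action}. That is, $\delta\mathcal{S}=0$ for all the variations of \S\ref{sec_action}, in which $\partial\N$ is displaced by $\zeta$, $\delta w=-\Lie_\zeta w$, $\delta\kappa=-\Lie_\zeta\kappa$, condition \eqref{match} is preserved, and $\zeta$ and $\delta\g^\pm$ vanish on $C$.
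\item[\bf (ii)] The fields $w$, $\kappa$, $\g^\pm$ satisfy
\[
\left\{
\begin{array}{ll}
\displaystyle\dv^\nabla\frac{\partial\ell}{\partial\g^-}=0,\qquad\Lie_w\kappa=0&\text{on }\N^-,\\[3mm]
\displaystyle\Ein(\g^-)\,\mu(\g^-)=2\chi\frac{\partial\ell}{\partial\g^-}&\text{on }\N^-,\\[3mm]
\Ein(\g^+)=0&\text{on }\N^+,\\[2mm]
{[K]}=0&\text{on }\Sigma,
\end{array}
\right.
\]
where $\nabla$ is the Levi-Civita connection of $\g^-$ and $\partial\ell/\partial\g^-$ is given by \eqref{BR}.
\end{itemize}
\end{theorem}

\begin{proof}
(1) \textit{Freezing the world-tube.} Let $(\Phi_t,\g_t^\pm)$ be a variation. Extend $\partial_t\Phi_t\circ\Phi_t^{-1}$ to a compactly supported time-dependent vector field on $\M$, and keep the name $\zeta$ for its value at $t=0$. Its flow $\psi_t$ satisfies $\Phi_t=\psi_t\circ\Phi$. Hence $\psi_t$ carries $\N^\pm$, $w$, $\kappa$ to their varied counterparts. The matter term is covariant by \eqref{cov_ell}, and $R$, $k$, and the volume elements are preserved by isometries. A change of variables therefore gives
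\[
\mathcal{S}(\Phi_t,\g_t^\pm)=\mathcal{S}(\Phi,\psi_t^*\g_t^\pm).
\]
On the right, only the metrics vary, and their variations are
\[
\gamma^\pm=\delta\g^\pm+\Lie_\zeta\g^\pm.
\]
The metrics $\psi_t^*\g_t^\pm$ satisfy \eqref{match} on the fixed boundary $\partial\N$, so
\begin{equation}\label{lin_match}
i^*\gamma^-=i^*\gamma^+=:\delta h.
\end{equation}
On $C$ we have $\delta\g^\pm=0$ and $\zeta=0$ by \eqref{ends}. Thus $\gamma^\pm=\Lie_\zeta\g^\pm$ at the points of $C$, and $\delta h=0$ on $C$.

\medskip
\noindent(2) \textit{The first variation.} The density $\ell$ contains no derivative of the metric, so the matter term varies by $\int_{\N^-}\frac{\partial\ell}{\partial\g^-}:\gamma^-$. We apply Lemma \ref{lem_fixed} on $\N^-$ and on $\N^+$. The integrals over $C$ vanish because $\delta h=0$ there. The integrals over $E$ cancel by Lemma \ref{lem_edge}, whose hypotheses were checked in step (1). This leaves
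\begin{equation}\label{master}
\begin{aligned}
2\chi\,\delta\mathcal{S}={}&\int_{\N^-}\Big(2\chi\frac{\partial\ell}{\partial\g^-}-\Ein(\g^-)\,\mu(\g^-)\Big):\gamma^-
-\int_{\N^+}\Ein(\g^+):\gamma^+\,\mu(\g^+)\\
&+\int_\Sigma\big([K]-[k]h\big):\delta h\;\mu(h).
\end{aligned}
\end{equation}

\medskip
\noindent(3) \textit{The equivalence.} If {\bf(ii)} holds, each integrand in \eqref{master} vanishes, which proves {\bf(i)}.

Conversely, assume {\bf(i)}. Take $\Phi_t=\Phi$ and $\g_t^\pm=\g^\pm+t\gamma$, where $\gamma$ is any smooth symmetric tensor field on $\M$ with compact support disjoint from $C$. This is a variation, with $\gamma^\pm=\gamma$. Choosing $\gamma$ supported away from $\partial\N$ gives the two Einstein equations, which extend to the boundary by continuity. Only the last integral in \eqref{master} then remains, and $\delta h=i^*\gamma$ is arbitrary near each interior point of $\Sigma$. Hence $[K]=[k]h$ on $\Sigma$. Taking the trace gives $(m-1)[k]=0$, so $[K]=0$.

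Finally, the interior Einstein equation and the Bianchi identity $\dv^\nabla\Ein=0$ give $\dv^\nabla(\partial\ell/\partial\g^-)=0$, while $\Lie_w\kappa=\Phi_*(\Lie_WQ)=0$. The expression for $\partial\ell/\partial\g^-$ was proved in Lemma \ref{lem_cov}.
\end{proof}

\begin{remark}[Infinitesimal variations]
Equation \eqref{lin_match} is the infinitesimal form of \eqref{match}. Every pair $(\zeta,\delta\g^\pm)$ that satisfies it and vanishes on $C$, with $\delta\g^+$ compactly supported, comes from a variation. Indeed, take $\Phi_t=\psi_t\circ\Phi$ and $\g_t^\pm=(\psi_t)_*(\g^\pm+t\gamma^\pm)$, with $\psi_t$ the flow of a compactly supported extension of $\zeta$. Statement {\bf(i)} thus has the same meaning for families as for infinitesimal variations.
\end{remark}

\begin{remark}[On the edge terms]
In \cite{GB2024} the integrals over $E$ are discarded because $\zeta$ vanishes on $C$. They involve, however, the derivative of $\zeta$ transverse to $C$, and the formula for $J^\pm$ shows that they need not vanish separately. They are the variations of the corner angles of \cite{Ha1993}. Lemma \ref{lem_edge} confirms that their sum is zero. Our proof also does without the relation $n^+=-n^-$, which is implicit in the original computation and does not follow from \eqref{match}.
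\end{remark}

\begin{remark}[On the dimension]
The assumption $m\geq2$ is tacit in \cite{GB2024} and cannot be removed. For $m=1$, both $\Ein$ and $K-kh$ vanish identically. Formula \eqref{master} still holds, and shows that criticality then reduces to $\partial\ell/\partial\g^-=0$, with no condition on $[K]$.
\end{remark}

\begin{remark}[On the traction at the boundary]\label{traction}
The Gauss-Codazzi equations express $\Ein(n,\cdot)$ on $\Sigma$ in terms of $h$ and $K$. As observed in \cite{GB2024}, the system {\bf(ii)} therefore implies the zero traction condition $\frac{\partial\ell}{\partial\g^-}(\cdot,n^\flat)=0$ on $\Sigma$. This consequence plays no part in the proof above.
\end{remark}

\section{Example: general relativistic fluids}

To apply Theorem \ref{main} to a given model, one only has to differentiate $\ell$ with respect to the metric. For a perfect fluid, $W=\partial_\lambda$, and $\kappa$ consists of two volume forms $\varrho$ and $\varsigma$, which carry mass and entropy. With $\g=\g^-$ and $e$ the specific internal energy,
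\[
\ell=-\mathcal{E}\,\mu(\g),\qquad \mathcal{E}=\rho\big(c^2+e(\rho,\eta)\big),\qquad
\rho=\frac{\sqrt{-\g(w,w)}}{c}\,\frac{\varrho}{\mu(\g)},\qquad \eta=\frac{\varsigma}{\varrho}.
\]
Let $u=cw/\sqrt{-\g(w,w)}$ be the world-velocity and $p=\rho^2\,\partial e/\partial\rho$ the pressure. Under a variation $\gamma$ of the metric alone, $\delta\eta=0$ and $\delta\rho=-\frac12\rho\,(\g^{-1}+c^{-2}u\otimes u):\gamma$. Hence
\[
2\frac{\partial\ell}{\partial\g}=\Big(\frac{\mathcal{E}+p}{c^2}\,u\otimes u+p\,\g^{-1}\Big)\mu(\g).
\]
The critical points are thus the solutions of the Einstein-Euler equations that are matched to a vacuum exterior with $[K]=0$. Since $u$ is tangent to $\Sigma$, Remark \ref{traction} gives $p=0$ on $\Sigma$.

\section{Conclusion}

In the coupled variational principle, the world-tube enters the first variation only through the combinations $\delta\g^\pm+\Lie_\zeta\g^\pm$, and the edges of the tube contribute nothing in total. The Einstein equations and the junction condition $[K]=0$ are read off from the single formula \eqref{master}, and the equations of motion of the continuum follow from the Bianchi identity. This explains why the separate variation of the hypersurface in the original proof could produce no further condition.

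\end{document}
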